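\documentclass[prl,aps,onecolumn,amsmath,amssymb,longbibliography]{revtex4-1}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Kaleidoscopes are the only quantum billiards solvable by plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we prove that a bounded domain in $\R^d$ whose Dirichlet eigenfunctions are all finite sums of plane waves is, up to a set of zero capacity, a {\it kaleidoscope}---an alcove of an affine reflection group. This was known for polytopes. We assume no regularity of the boundary and no periodicity of the waves. The same holds for the Neumann problem on Lipschitz domains. We also find the plane-wave part of the Dirichlet spectrum of an arbitrary bounded domain. If it is nonempty, the number of its states with wave number at most $k$ grows as $k^m$, where $m\in\{0,1,\ldots,d-2,d\}$, and each of these exponents occurs. The value $m=d$ requires the domain to be assembled from mirror images of a kaleidoscope.
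\end{abstract}

\maketitle

\textit{Introduction}.---
Since Lam\'e's work on the equilateral triangle \cite{lame}, a few cavities have been known whose eigenmodes are all {\it finite} sums of plane waves,
\begin{align}
F(x)=\sum_{\xi}a_\xi\,e^{i\xi\cdot x},\qquad \xi\in\R^d,\quad |\xi|=k .
\label{pw}
\end{align}
We call (\ref{pw}) a {\it plane-wave sum} of wave number $k$. All the known cavities of this kind are kaleidoscopes: bounded chambers of a locally finite family of hyperplanes, the mirrors, that is invariant under the reflection in each of its members. The chambers of such a family are mirror images of one another \cite{bourbaki}. The Dirichlet (Neumann) eigenfunctions of a chamber are exactly the plane-wave sums that are odd (even) under every mirror \cite{berard}. This mechanism also underlies the coordinate Bethe Ansatz \cite{gaudin,sutherland}.

The converse has been studied for convex polygons by Amar, Pauri, and Scotti \cite{amar}. It was proved for polygons by McCartin \cite{mccartin}, and for the Dirichlet problem on polytopes of any dimension by Rowlett, Blom, Nordell, Thim, and Vahnberg \cite{rowlett}, who relate the subject to Fuglede's conjecture \cite{fuglede}. All of these works take the walls to be flat from the outset. To our knowledge, the problem has remained open for general domains. Curved walls cannot be ruled out one eigenfunction at a time: as we will see, some smooth strictly convex domains have a ground state of the form (\ref{pw}).

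The closest result on curved walls is due to Bourgain and Rudnick \cite{br}, and it concerns sums that are periodic under the fixed lattice $\Z^d$. They show that for large $k$, such a sum cannot vanish on a given curved analytic arc in the plane, or on a given analytic hypersurface of nonzero Gauss--Kronecker curvature. They also observe that cylinders behave differently. In our problem, neither a lattice nor a curvature condition is available.

Here we solve the problem for general domains, and we describe all the plane-wave eigenfunctions that a domain can have. The main step is a bound on the wave vectors allowed by an arbitrary curved wall. As in Ref.~\cite{br}, we continue the waves to complex positions, where a single direction of propagation dominates. We combine this idea with a theorem of Ax \cite{ax}, which replaces the missing periodicity, and with an argument of Kahane \cite{kahane} and Jaffard \cite{jaffard}.

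\textit{Describing the plane-wave part of the spectrum}.---
Let $\Omega\subset\R^d$, $d\ge2$, be bounded, open, and connected. For the Dirichlet problem, posed in $H^1_0(\Omega)$, nothing else is assumed. For the Neumann problem we assume that $\Omega$ is Lipschitz. Let ${\cal E}$ be the set of nonzero plane-wave sums that restrict to eigenfunctions of $\Omega$. Let $N(k)$ be the number of eigenvalues not exceeding $k^2$, and let $N_{\rm pw}(k)$ be the dimension spanned by the members of ${\cal E}$ of wave number at most $k$. We will prove three statements.

\medskip\noindent
(I) {\it The span of ${\cal E}$ is dense in $L^2(\Omega)$ if and only if $\Omega$ is a kaleidoscope. In the Dirichlet case, a relatively closed set of zero capacity may be removed from it.}

\medskip\noindent
(II) {\it In the Dirichlet case, assume that ${\cal E}$ is nonempty. In the Neumann case, assume that some $d$ members of ${\cal E}$ have linearly independent gradients at some point. Then there exist a subspace $V\subset\R^d$ of dimension $m\ne d-1$, a kaleidoscope $A\subset V$, and finitely many plane-wave sums $\varphi_1,\ldots,\varphi_J$ on $V^\perp$, such that the products
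\begin{align}
\psi_j(v)\,\varphi_l(u),\qquad v\in V,\quad u\in V^\perp,
\label{basis}
\end{align}
form a basis of the span of ${\cal E}$. Here $\psi_1,\psi_2,\ldots$ is an eigenbasis of $A$ for the same boundary condition. If $m=d$, then $\Omega$ is, up to a null set, a union of $M$ mirror images of $A$, and $N_{\rm pw}(k)/N(k)\to1/M$.}

\medskip\noindent
For $m=0$, the kaleidoscope is a point, with the single eigenfunction $\psi_1=1$.

By a {\it trigonometric polynomial} on $\R^d$ we mean any finite sum $\sum a_\xi e^{i\xi\cdot x}$ with real $\xi$. A connected real-analytic hypersurface $\Sigma$, not necessarily closed, will be called {\it curved} if it does not lie in a hyperplane. Let $L(\Sigma)$ be the space of the vectors that are tangent to $\Sigma$ at all of its points. For a curved $\Sigma$, we have $\dim L(\Sigma)\le d-2$.

\medskip\noindent
(III) {\it Let $\Sigma$ be a curved hypersurface on which some nonzero trigonometric polynomial vanishes. Then there is a constant $\kappa$ with the following property. If a plane-wave sum, or its normal derivative, vanishes on $\Sigma$, then each wave vector present in the sum obeys}
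\begin{align}
{\rm dist}\big(\xi,L(\Sigma)\big)\le\kappa .
\label{bound}
\end{align}

The next five sections prove (III). Statements (II) and (I) are derived from it afterwards.

\textit{Lifting a curved wall to a torus}.---
By analyticity, we may shrink $\Sigma$ to a coordinate patch without changing $L=L(\Sigma)$ or making $\Sigma$ flat. We take this patch to be the product of an open subset of $L$ and a curved hypersurface $\Sigma'\subset L^\perp$, with $L(\Sigma')=0$. Group the terms of a plane-wave sum according to the $L$-component of $\xi$. Distinct exponentials are linearly independent on open sets, so each group gives a plane-wave sum on $L^\perp$ that obeys the boundary condition on $\Sigma'$. Its wave number is ${\rm dist}(\xi,L)$. The same grouping gives a nonzero trigonometric polynomial that vanishes on $\Sigma'$. It therefore suffices to treat the case
\begin{align*}
L(\Sigma)=0,\qquad d\ge2,
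\end{align*}
and to show that $k$ is then bounded.

Let $e_\xi$ be the restriction of $e^{i\xi\cdot x}$ to $\Sigma$, viewed in the field of fractions of the complex-valued analytic functions on $\Sigma$. Since $\Sigma$ is curved, $e_\xi$ is not constant for $\xi\ne0$. Ax's theorem \cite{ax} says that if analytic germs $y_1,\ldots,y_t$ are linearly independent over $\Q$ modulo constants, then
\begin{align*}
{\rm trdeg}_\C\,\C(y_1,\ldots,y_t,e^{y_1},\ldots,e^{y_t})\ge t+{\rm rank}\,(\partial y),
\end{align*}
where $\partial y$ is their Jacobian matrix. Apply it to $y_j=i\xi_j\cdot x|_\Sigma$, where the $\xi_j$ are independent over $\Q$ and span $\R^d$. The rank is $d-1$, while the $y_j$ themselves generate a field of transcendence degree at most $d$. Hence
\begin{align}
{\rm trdeg}_\C\,\C(e_{\xi_1},\ldots,e_{\xi_t})\ge t-1 .
\label{ax}
\end{align}

Choose a finitely generated group $\Lambda_0\subset\R^d$ that spans $\R^d$ and contains the frequencies of a nonzero trigonometric polynomial vanishing on $\Sigma$. Its rank $r$ may exceed $d$. By (\ref{ax}) and this vanishing, the field $K=\C(e_\xi:\xi\in\Lambda_0)$ has transcendence degree exactly $r-1$. Put
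\begin{align*}
\Lambda=\{\xi\in\Q\Lambda_0:\ e_\xi\in K\}.
\end{align*}
The map $\xi\mapsto e_\xi$ embeds $\Lambda$ in $K^*/\C^*$. The latter group is free abelian, because it embeds in the group of divisors of a normal projective model of $K$. Thus $\Lambda\cong\Z^r$.

Let us show that {\it exponentials taken from distinct cosets of $\Lambda$ are linearly independent over $K$}. (Compare Ritt's factorization of exponential sums \cite{ritt}.) Finitely many frequencies generate, together with $\Lambda$, a group $\Gamma_1\oplus\Gamma_2$, where $\Gamma_1$ is its intersection with $\Q\Lambda$. The field $K_1=K(e_\xi:\xi\in\Gamma_1)$ is a finite extension of $K$. By (\ref{ax}), the exponentials of a basis of $\Gamma_2$ are algebraically independent over $K_1$. So we need only consider a relation $\sum c_je_{\xi_j}=0$ with $c_j\in K$ and $\xi_j\in\Gamma_1$. For $\xi\in\Gamma_1\setminus\Lambda$, some power of $e_\xi$ lies in $K$, but $e_\xi$ does not. As $K$ contains all roots of unity, the minimal polynomial of $e_\xi$ has the form $X^s-c$ with $s>1$, and the trace of $e_\xi$ from $K_1$ to $K$ is zero. Dividing the relation by $e_{\xi_j}$ and taking the trace gives $c_j=0$, as required.

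Fix a basis $b_1,\ldots,b_r$ of $\Lambda$ and set $Bx=(b_1\cdot x,\ldots,b_r\cdot x)$. The map $B$ is injective on $\R^d$, and its transpose $B^\top$ is injective on $\Z^r$. We identify $(\C/2\pi\Z)^r$ with the algebraic torus $(\C^*)^r$, so that finite sums $f(z)=\sum_{n\in\Z^r}a_ne^{in\cdot z}$ become Laurent polynomials. Those for which $f(Bx)$ vanishes on $\Sigma$ form a prime ideal. This ideal has height one, since ${\rm trdeg}_\C K=r-1$. It is therefore generated by one irreducible Laurent polynomial $p$. Let
\begin{align*}
Z=\{z\in(\C/2\pi\Z)^r:\ p(z)=0\}.
\end{align*}
Note that
\begin{align}
Z+\C Bv\ne Z\qquad\mbox{for every }v\in\R^d\setminus\{0\}.
\label{noninv}
\end{align}
Otherwise the nonzero analytic function $p(Bx)$ would vanish on $\Sigma+\R v$. That set has interior points, because $v\notin L(\Sigma)$.

Now split a plane-wave sum $F$ along the cosets of $\Lambda$. Each part has the form
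\begin{align}
e^{i\eta\cdot x}f(Bx),\qquad f(z)=\sum_na_ne^{in\cdot z},\qquad \xi_n\equiv\eta+B^\top n,\qquad |\xi_n|=k .
\label{part}
\end{align}
If $F$ obeys the Neumann condition on $\Sigma$, then $\nabla[p(Bx)]\cdot\nabla F=0$ there, since the first factor is normal to $\Sigma$. By the linear independence just proven, this equation holds for each part separately. The same is true of the Dirichlet condition $F=0$. The corresponding Laurent polynomials are then divisible by $p$. With $D=B^\top\nabla_z$, we obtain, on the {\it whole} of $Z$,
\begin{align}
f=0\quad\mbox{(Dirichlet)},\qquad\qquad Dp\cdot(D+i\eta)f=0\quad\mbox{(Neumann)}.
\label{onZ}
\end{align}
All dot products are complex bilinear. It remains to show that (\ref{part}) and (\ref{onZ}) force $f=0$ when $k$ is large, uniformly in $\eta$.

\textit{Finding complex points at which the wall is transversal}.---
Call $y\in\R^r$ {\it good} if, for every unit vector $\omega\in\R^d$, there is a point $z\in Z$ with
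\begin{align}
{\rm Im}\,z=y,\qquad \omega\cdot Dp(z)\ne0 .
\label{good}
\end{align}
Let us show that {\it almost every point of some nonempty open set $U\subset\R^r$ is good}.

Since $p$ is irreducible, $\nabla p\ne0$ on a connected open piece of $Z$. Suppose that $\nabla p$ is a complex multiple of a real vector throughout this piece. The ratios of its components are then both real and holomorphic, so $\nabla p$ is proportional to a fixed $a\in\R^r$. As $d\ge2$, there is $v\ne0$ with $a\cdot Bv=0$. The vector $Bv$ is tangent to our piece of $Z$. By irreducibility and analyticity, $Z$ is invariant under $\C Bv$, contrary to (\ref{noninv}).

Hence the real and imaginary parts of $\nabla p$ are independent at some point of $Z$. Near it, the equation $p(x+iy)=0$ can be solved for two of the components of $x\in\R^r$. An open piece of $Z$ is thus parametrized by $y$ in an open set $U$, together with the other $r-2$ components of $x$. For a fixed $y$, we get a real manifold $Z_y$, whose tangent space consists of the real vectors $b$ with $b\cdot\nabla p=0$.

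For $v\in\R^d\setminus\{0\}$, let $H_v$ be the Zariski closure of $\C Bv$ in the torus. It is an algebraic subgroup, and the torus has only countably many of those. By (\ref{noninv}), each set $\{z:z+H_v\subset Z\}$ is a proper algebraic subset of $Z$. The union $Z^0$ of these sets therefore has measure zero in $Z$. By Fubini's theorem, for almost every $y\in U$ there is a point $z\in Z_y\setminus Z^0$. Such a $y$ is good. Indeed, if $\omega\cdot Dp$ vanished on $Z_y$, then the constant vector field $B\omega$ would be tangent to $Z_y$. We would have $p(z+tB\omega)=0$ for small real $t$, hence for all complex $t$, and so $z\in Z^0$. Q.E.D.

\textit{Spreading of the waves over the torus}.---
Let $\T^r=(\R/2\pi\Z)^r$, with normalized measure. For a sphere $\sigma\subset\R^d$, put $S(\sigma)=\{n\in\Z^r:B^\top n\in\sigma\}$. Let us show that {\it for every nonempty open $O\subset\T^r$ there is $c_O>0$, independent of $\sigma$, such that every finite sum $g=\sum_{n\in S(\sigma)}g_ne^{in\cdot x}$ obeys}
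\begin{align}
\int_O|g|^2\,dx\ge c_O\int_{\T^r}|g|^2\,dx .
\label{spread}
\end{align}
For a discrete lattice of wave vectors, estimates of this type go back to Refs.~\cite{kahane,jaffard}. We follow their method, and give the details because our $\Lambda$ may be dense.

Say that $S\subset\Z^r$ has type $(\varepsilon,C)$ if for every $n\in\Z^r$ there is a complex measure $\tau_n$ on $\T^r$, supported within distance $\varepsilon$ of the origin and of total variation at most $C$, such that
\begin{align*}
\hat\tau_n(n)=1,\qquad \hat\tau_n=0\ \mbox{ on }S\setminus\{n\}.
\end{align*}
By convolution, a union of sets of types $(\varepsilon_1,C_1)$ and $(\varepsilon_2,C_2)$ has type $(\varepsilon_1+\varepsilon_2,C_1C_2)$.

Fix $\varepsilon>0$ and a smooth probability density $\chi$ supported in the $\varepsilon$-ball. Then $\sup_{l\ne0}|\hat\chi(l)|<1$. All one-point sets $\{n'\}$ have a common type $(\varepsilon,C_\chi)$: for $l=n'-n\ne0$ take
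\begin{align*}
\tau_n=e^{in\cdot x}\,\frac{\chi-\hat\chi(l)\,\delta_0}{1-\hat\chi(l)} ,
\end{align*}
and for $n=n'$ take $\delta_0$.

Next, choose $R$ with $\sum_{|l|\ge R/2}|\hat\chi(l)|\le1/2$. Every $R$-separated set $S$ has type $(2\varepsilon,2C_\chi)$. Indeed, at most one point of $S$ is closer than $R/2$ to a given $n$, and it is dealt with by the previous step. The remaining points form, together with $n$, an $R/2$-separated set $S'$. The matrix $\hat\chi(l'-l)$ differs from the identity on $\ell^1(S')$ by at most $1/2$ in norm. So a measure $\chi\sum_{l\in S'}c_le^{il\cdot x}$ with $\sum|c_l|\le2$ has the required Fourier coefficients on $S'$.

We claim that for every $\varepsilon>0$, all the sets $S(\sigma)$ have a common type $(\varepsilon,C)$. We use induction on $j$, for spheres lying in affine subspaces of dimension $j$. For $j\le1$, the set $S(\sigma)$ has at most two points. Let $j\ge2$, and suppose that $n$ and $n+l$ both belong to $S(\sigma)$, with $0<|l|<R$. The vector $B^\top l$ is nonzero and parallel to the subspace. If $o$ is the center of $\sigma$, then
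\begin{align*}
2(B^\top n-o)\cdot B^\top l+|B^\top l|^2=0 .
\end{align*}
So $B^\top n$ lies on a section of $\sigma$, determined by $l$, in a subspace of dimension $j-1$. It follows that $S(\sigma)$ is the union of an $R$-separated set and at most $(2R+1)^r$ sets covered by the induction hypothesis. Use that hypothesis with $\varepsilon/(2R+1)^r$ in place of $\varepsilon$. This gives a common type $(3\varepsilon,C)$. As $\varepsilon$ was arbitrary, the claim follows.

Finally, let $\tau_n$ be the measures for $S(\sigma)$, and set $\tilde g=\sum_ng_n\,\tau_n*(\chi e^{in\cdot x})$. This function is supported in the $2\varepsilon$-ball and has the same Fourier coefficients as $g$ on $S(\sigma)$. Its $l$-th coefficient is at most $C\sum_n|g_n||\hat\chi(l-n)|$ in modulus, so $\|\tilde g\|_2\le C\|\hat\chi\|_{\ell^1}\|g\|_2$. Apply the Cauchy--Schwarz inequality to $\|g\|_2^2=\langle g,\tilde g\rangle$. We get (\ref{spread}) for the $2\varepsilon$-ball, and by translation for any $O$. Q.E.D.

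\textit{Suppressing a wave that has no reflected partner}.---
A wave that travels in a single direction should be unable to obey a boundary condition on a wall that it crosses. We need a quantitative complex version of this principle. Let $\Pi(\rho)=\{w\in\C^d:\max_j|w_j|<\rho\}$. Let ${\cal D}_1$ and ${\cal D}_2$ be linear differential operators of orders at most one and two, whose coefficients are holomorphic and bounded by $C_0$ on $\Pi(\rho)$. Suppose that $G$ is bounded and holomorphic there, and that
\begin{align}
\partial_{w_d}G=k^{-1}{\cal D}_2G\ \mbox{ in }\Pi(\rho),\qquad\qquad G=k^{-1}{\cal D}_1G\ \mbox{ on }\{w_d=0\}.
\label{oneway}
\end{align}
Let us show that {\it there is $\theta>0$, depending only on $d$ and $C_0$, such that for $k\ge1/\theta$,}
\begin{align}
\sup_{\Pi(\rho/16d)}|G|\le18\,e^{-\theta k\rho/8}\,\sup_{\Pi(\rho)}|G| .
\label{small}
\end{align}

Normalize the supremum on the right to one. Put
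\begin{align*}
\theta=\frac{1}{e\,(d+1)^2\,2^dC_0},\qquad \mu=\theta k\ge1,\qquad l_0=\lfloor\mu\rho/2\rfloor,\qquad Q_l=\max_{|\alpha|\le l}\mu^{-|\alpha|}|\partial^\alpha G(0)| .
\end{align*}
Cauchy's estimate $|\partial^\alpha G(0)|\le\alpha!\,\rho^{-|\alpha|}$ gives $Q_{l_0}\le1$. Let $a\,\partial^\gamma$ be a term of either operator, and let $|\beta|\le l_0$. The Leibniz rule and Cauchy's estimate for $a$ give
\begin{align*}
|\partial^\beta(a\,\partial^\gamma G)(0)|
&\le\sum_{\delta\le\beta}\frac{\beta!}{(\beta-\delta)!}\,C_0\,\rho^{-|\delta|}\mu^{|\beta|-|\delta|+|\gamma|}\,Q_{|\beta|+|\gamma|}
\\
&\le2^dC_0\,\mu^{|\beta|+|\gamma|}\,Q_{|\beta|+|\gamma|},
\end{align*}
because $\beta!/(\beta-\delta)!\le l_0^{|\delta|}\le(\mu\rho/2)^{|\delta|}$.

Now let $|\alpha|\le l<l_0$. If $\alpha_d\ge1$, compute $\partial^\alpha G(0)$ by differentiating the first equation in (\ref{oneway}). If $\alpha_d=0$, differentiate the second one along the hyperplane. In either case there are at most $(d+1)^2$ terms, and each has $|\beta|+|\gamma|\le|\alpha|+1$. Therefore
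\begin{align*}
Q_l\le(d+1)^2\,2^dC_0\,\frac{\mu}{k}\,Q_{l+1}=e^{-1}Q_{l+1}.
\end{align*}
For $l=\lfloor l_0/2\rfloor\ge\mu\rho/4-1$, iteration yields $Q_l\le e^{-l_0/2}\le2e^{-\mu\rho/4}$. On $\Pi(\rho/16d)$, the Taylor polynomial of $G$ of degree $l$ is then bounded by $Q_le^{\mu\rho/16}\le2e^{-\mu\rho/8}$. The rest of the Taylor series is bounded by $\sum_{j>l}16^{-j}\le16e^{-\mu\rho/8}$. Q.E.D.

\textit{Bounding the wave number}.---
We can now finish the proof of (III). Suppose that (\ref{part}) and (\ref{onZ}) have nonzero solutions along a sequence $k\to\infty$, with $\eta$ allowed to vary. By Fubini's theorem, we can choose $y\in U$ so that $y+Bs$ is good for almost every small $s\in\R^d$. Normalize $f$ so that the weights $\pi_n=|a_n|^2e^{-2n\cdot y}$ sum to one, and define
\begin{align*}
h_k(s)=\frac{1}{2k}\log\sum_n\pi_n\,e^{-2\xi_n\cdot s},\qquad s\in\R^d .
\end{align*}
These functions are convex and $1$-Lipschitz, and they vanish at the origin. Along a subsequence, they converge locally uniformly to a convex function $h$. Choose a point $s_0$ at which $h$ is differentiable and $y+Bs_0$ is good. Replacing $y$ by $y+Bs_0$ and normalizing again replaces $h_k(s)$ by $h_k(s_0+s)-h_k(s_0)$. So we may assume that $y$ is good and that, for some $\omega\in\R^d$,
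\begin{align}
h(s)+\omega\cdot s=o(|s|)\qquad\mbox{as }s\to0 .
\label{diff}
\end{align}

For $x\in\T^r$ and $\zeta\in\C^d$, consider the envelope
\begin{align*}
G_x(\zeta)=e^{i(\eta-k\omega)\cdot\zeta}\,f(x+iy+B\zeta).
\end{align*}
With $s={\rm Im}\,\zeta$, Parseval's identity reads
\begin{align}
\int_{\T^r}|G_x(\zeta)|^2\,dx=\sum_n\pi_n\,e^{-2(\xi_n-k\omega)\cdot s}=e^{2k[h_k(s)+\omega\cdot s]} .
\label{parseval}
\end{align}

First, $\omega$ is a unit vector. Given $\varepsilon>0$, use (\ref{diff}) to choose $t>0$ such that $h(s)+\omega\cdot s<\varepsilon t/2$ for $|s|=t$. Apply Markov's inequality to the sum in (\ref{parseval}), taking for $s$ the $2d$ vectors of length $t$ along the coordinate axes. It shows that the total weight of those $n$ for which some component of $\xi_n/k-\omega$ exceeds $\varepsilon$ in modulus tends to zero. Since $|\xi_n/k|=1$, we get $|\omega|=1$. Choose the last coordinate axis of $\R^d$ along $\omega$.

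The function $e^{ik\zeta_d}G_x(\zeta)$ is a plane-wave sum of wave number $k$, so
\begin{align}
\partial_{\zeta_d}G_x=\frac{i}{2k}\,\Delta_\zeta G_x .
\label{envelope}
\end{align}
Put $q_x(\zeta)=p(x+iy+B\zeta)$. On the hypersurface $q_x=0$, the two conditions (\ref{onZ}) become, respectively,
\begin{align}
G_x=0,\qquad\qquad(\partial_{\zeta_d}q_x)\,G_x=\frac ik\,\nabla q_x\cdot\nabla G_x .
\label{envelopebc}
\end{align}
Since $y$ is good, there is $x_0\in\T^r$ with $q_{x_0}(0)=0$ and $\partial_{\zeta_d}q_{x_0}(0)\ne0$. For $x$ near $x_0$, we can thus use $w=(\zeta_1,\ldots,\zeta_{d-1},q_x(\zeta))$ as coordinates. They range over a fixed polydisc $\Pi(\rho_0)$, on which the derivatives of $\zeta(w)$ are bounded uniformly in $x$. We have $\partial_{\zeta_d}=(\partial_{\zeta_d}q_x)\,\partial_{w_d}$. So Eqs.~(\ref{envelope}) and (\ref{envelopebc}) take the form (\ref{oneway}), with ${\cal D}_1=0$ in the Dirichlet case, and with $C_0$ independent of $x$ and $k$.

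Let $0<\rho\le\rho_0$. For all $x$ in some neighborhood $O$ of $x_0$, the point $\zeta=0$ has its $w$-coordinates in $\Pi(\rho/16d)$. This neighborhood depends on $\rho$ but not on $k$. For such $x$, the polydisc $\Pi(\rho)$ corresponds to a subset of the ball $|\zeta|\le C_1\rho$, with $C_1$ independent of $\rho$. Use, in turn, (\ref{small}), the mean value inequality for $|G_x|^2$, and (\ref{parseval}):
\begin{align*}
\int_O|G_x(0)|^2\,dx
&\le18^2\,e^{-\theta k\rho/4}\int_{\T^r}\sup_{|\zeta|\le C_1\rho}|G_x(\zeta)|^2\,dx
\\
&\le18^2\,4^d\,e^{-\theta k\rho/4}\sup_{|s|\le2C_1\rho}e^{2k[h_k(s)+\omega\cdot s]} .
\end{align*}
By (\ref{diff}), we can fix $\rho$ so small that $h(s)+\omega\cdot s\le\theta\rho/16$ for $|s|\le2C_1\rho$. The right-hand side then tends to zero as $k\to\infty$.

On the other hand, $x\mapsto G_x(0)$ has unit norm on $\T^r$. Its frequencies lie in $S(\sigma)$, where $\sigma$ is the sphere of radius $k$ about $-\eta$. By (\ref{spread}), the left-hand side is at least $c_O$. This contradiction proves (III).

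\textit{Identifying the kaleidoscope}.---
We turn to (II). In the Dirichlet case, let ${\cal N}\subset\R^d$ be the set of common zeros of the members of ${\cal E}$. In the Neumann case, let it be the set of common zeros of the Jacobians $\det(\nabla F_1,\ldots,\nabla F_d)$, with $F_j\in{\cal E}$. By the assumptions of (II), ${\cal N}$ is a real-analytic set on which a nonzero trigonometric polynomial vanishes. Let ${\cal N}_{\rm reg}$ consist of the points of ${\cal N}$ near which it is an analytic hypersurface. The rest of ${\cal N}$ is a countable union of manifolds of dimension at most $d-2$ \cite{bm}. A {\it wall} will be a connected component of ${\cal N}_{\rm reg}$ on which all the members of ${\cal E}$ obey the boundary condition. There are at most countably many walls, and they need not touch $\Omega$.

We use standard facts about $H^1$ capacity \cite{hkm}. Manifolds of codimension at least two have zero capacity. A set of zero capacity has zero $(d-1)$-dimensional Hausdorff measure, and removing a closed set of this kind does not disconnect a domain. A quasi-continuous function in $H^1(\R^d)$ belongs to $H^1_0(\Omega)$ exactly when it vanishes outside $\Omega$, apart from a set of zero capacity.

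Two properties connect the walls with $\Omega$:

\smallskip\noindent
(a) apart from a set of zero capacity, $\partial\Omega$ is covered by walls;

\noindent
(b) a nonzero plane-wave sum that obeys the boundary condition on every wall belongs to ${\cal E}$.

\smallskip
Consider the Dirichlet case. A point of $\partial\Omega\setminus{\cal N}$ is the center of a ball on whose closure some $F\in{\cal E}$ has no zeros. Since $F1_\Omega\in H^1(\R^d)$, the indicator $1_\Omega$ belongs to $H^1$ of this ball. It is therefore constant there, and so equals one almost everywhere. The quasi-continuous representative of $F1_\Omega$ thus equals $F\ne0$ in the ball, apart from a set of zero capacity. Hence the part of the ball outside $\Omega$ has zero capacity. Countably many such balls cover $\partial\Omega\setminus{\cal N}$, which proves (a). Property (b) follows, because a smooth function that vanishes on $\partial\Omega$ outside a set of zero capacity restricts to an element of $H^1_0(\Omega)$.

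In the Neumann case, Green's formula shows that a nonzero plane-wave sum belongs to ${\cal E}$ exactly when its normal derivative vanishes almost everywhere on $\partial\Omega$. Hence $\partial\Omega\subset{\cal N}$. By invariance of domain, $\partial\Omega\cap{\cal N}_{\rm reg}$ is open in ${\cal N}_{\rm reg}$. By analyticity, every component of ${\cal N}_{\rm reg}$ that meets $\partial\Omega$ is a wall. This proves (a), and (b) follows again.

Call a hyperplane a {\it mirror} if all the members of ${\cal E}$ obey the boundary condition on it. Every flat wall lies in a mirror. The mirrors lie in ${\cal N}$, so they form a locally finite family. By uniqueness for the Cauchy problem, each $F\in{\cal E}$ is odd (Dirichlet) or even (Neumann) under the reflection in any mirror. This is Lam\'e's principle, which also drives the proofs in Refs.~\cite{mccartin,rowlett}. Consequently, these reflections preserve ${\cal N}$, permute the walls, and permute the mirrors.

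Define
\begin{align*}
V=\bigcap_{\Sigma\ {\rm a\ curved\ wall}}L(\Sigma),
\end{align*}
with $V=\R^d$ if there are no curved walls. Its dimension $m$ is either $d$ or at most $d-2$. Finitely many walls suffice in this intersection. Applying (III) to them, we find a constant $\kappa$ such that
\begin{align}
{\rm dist}(\xi,V)\le\kappa\qquad\mbox{for every wave vector of every }F\in{\cal E}.
\label{global}
\end{align}
The linear part of the reflection in any mirror preserves $V$. The normal to that mirror therefore lies either in $V$ or in $V^\perp$. In the first case we speak of a $V$-mirror. The walls not contained in $V$-mirrors will be called {\it lateral}. Every vector of $V$ is everywhere tangent to every lateral wall.

The $V$-mirrors cut $V$ into congruent chambers. Let us show that these are bounded. Choose a chamber $A$ and an open ball contained in $\Omega\cap(A\times V^\perp)$. If the convex set $A$ is unbounded, there is a nonzero $v\in V$ with $A+tv\subset A$ for all $t\ge0$. Each ray that leaves the ball in the direction $v$ meets $\partial\Omega$, and it meets no $V$-mirror. By (a), the lateral walls, together with a set of zero capacity, then project along $v$ onto a subset of $v^\perp$ of positive measure. But the lateral walls are tangent to $v$, so their projections are null by Sard's theorem. The projection of a set of zero capacity is null as well. This contradiction shows that $A$ is a kaleidoscope.

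\textit{Counting the plane-wave eigenstates}.---
Take $F\in{\cal E}$ and group its terms according to the $V^\perp$-component of $\xi$. Each group gives a plane-wave sum on $V$ that is odd (even) under all the $V$-mirrors, that is, an eigenfunction of $A$. Hence $F$ is a finite sum
\begin{align*}
F(v+u)=\sum_j\psi_j(v)\,\varphi^{(j)}(u),
\end{align*}
in which the $\varphi^{(j)}$ are plane-wave sums on $V^\perp$. Locally, a lateral wall is the product of an open subset of $V$ and a hypersurface in $V^\perp$. The $\psi_j$ are linearly independent on open sets. So each $\varphi^{(j)}$, viewed as a function on $\R^d$, obeys the boundary condition on all the lateral walls.

Conversely, let $\varphi$ be any nonzero plane-wave sum on $V^\perp$ with this property. Each product $\psi_j\varphi$ obeys the boundary condition on all the walls, so it belongs to ${\cal E}$ by (b). By (\ref{global}), the wave number of $\varphi$ is at most $\kappa$. Thus $\psi_1\varphi$ is an eigenfunction of $\Omega$ with eigenvalue at most $\lambda_1+\kappa^2$, where $\lambda_1$ is the eigenvalue of $\psi_1$. The spectrum of $\Omega$ is discrete, so these $\varphi$ span a space of finite dimension $J$. Choosing a basis among them gives (\ref{basis}).

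Weyl's law holds for the Dirichlet problem on every bounded open set, and for the Neumann problem on every bounded Lipschitz domain \cite{flw}. Applied to $A$, it gives
\begin{align}
N_{\rm pw}(k)\sim J\,\beta_m\,|A|\left(\frac{k}{2\pi}\right)^m,
\label{count}
\end{align}
where $\beta_m$ is the volume of the unit $m$-ball. For $m=0$, the right-hand side means $J$.

If $m=d$, then $J=1$ and all the walls lie in mirrors. By (a), the part of $\partial\Omega$ inside any chamber has zero capacity and does not disconnect that chamber. So each chamber is either disjoint from $\Omega$, or contained in $\Omega$ apart from a set of zero capacity. If $M$ chambers are of the second kind, then $|\Omega|=M|A|$ and $N_{\rm pw}(k)/N(k)\to1/M$. This completes the proof of (II).

To prove (I), suppose that the span of ${\cal E}$ is dense. Different eigenspaces are orthogonal, so $N_{\rm pw}=N$. Let us check the Neumann assumption of (II). If it failed, then on a small ball in $\Omega$ where the span of the gradients has maximal dimension, there would be a smooth nowhere vanishing vector field $X$ with $X\cdot\nabla F=0$ for all $F\in{\cal E}$. Then $\int F\,{\rm div}(\chi X)=0$ for every $F\in{\cal E}$ and every test function $\chi$ on the ball. This contradicts density, since ${\rm div}(\chi X)\ne0$ for a suitable $\chi$.

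Statement (II) therefore applies in both cases, and it gives $m=d$ and $M=1$. The open set $\Omega$ meets only one chamber, which we may take to be $A$. So $\Omega\subset A$, and $A\setminus\Omega$ has zero capacity. A Lipschitz boundary has positive surface measure near each of its points, so $\Omega=A$ in the Neumann case. Conversely, the eigenfunctions of a kaleidoscope are plane-wave sums \cite{berard}, and removing a relatively closed set of zero capacity does not change $H^1_0$. Q.E.D.

Every exponent allowed by (II) occurs in the Dirichlet problem. Kaleidoscopes give $m=d$. For $m\le d-2$, average $\cos(\xi\cdot u)$ over the unit sphere of $\xi$ in $\R^{d-m}$. The result is the ground state of a ball, with a nonzero gradient on its boundary. Replace the average by a fine Riemann sum $\varphi$, which is close to it in $C^2$ on a larger ball. The nodal domain $\Omega_0$ of $\varphi$ that contains the origin is then smooth and bounded, with a positively curved boundary. Let $A$ be any kaleidoscope in $\R^m$. The domain $A\times\Omega_0$ has the plane-wave eigenfunctions $\psi_j\varphi$, so its exponent is at least $m$. An open piece of $A\times\partial\Omega_0$ lies in a wall with $\dim L=m$, so the exponent is exactly $m$.

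\textit{Summary and outlook}.---
We have shown that kaleidoscopes are the only billiards whose eigenstates can all be written as finite sums of plane waves. For the Dirichlet problem in any bounded domain, the fraction of such states tends to one of the numbers $1,\frac12,\frac13,\ldots$ or to zero. A limit above one half already forces the domain to be a kaleidoscope, up to a set of zero capacity. A limit of zero leaves only $O(k^{d-2})$ such states among the $\asymp k^d$ states of wave number at most $k$. In particular, a planar domain with infinitely many plane-wave Dirichlet states is, up to a null set, assembled from mirror images of a rectangle, or of an equilateral, half-equilateral, or right isosceles triangle.

Several questions remain. The constant $\kappa$ in (\ref{bound}) comes from a compactness argument, and we do not know whether the number of plane-wave states of a curved planar domain has a universal bound. Our wave vectors are real, and admitting evanescent waves would require a substitute for (\ref{spread}). Finally, Robin walls, which model interactions of finite strength in the Bethe Ansatz \cite{gaudin}, do not make the solutions odd or even, so the construction of the kaleidoscope would need a different argument there.

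\begin{thebibliography}{99}
\bibitem{lame} G.~Lam\'e, J. \'Ec. Polytech. {\bf 22}, 194 (1833).
\bibitem{bourbaki} N.~Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chaps.~4--6 (Hermann, Paris, 1968), Chap.~V, \S3.
\bibitem{berard} P.~H.~B\'erard, ``Spectres et groupes cristallographiques I: domaines euclidiens,'' Invent. Math. {\bf 58}, 179 (1980).
\bibitem{gaudin} M.~Gaudin, ``Boundary energy of a Bose gas in one dimension,'' Phys. Rev. A {\bf 4}, 386 (1971).
\bibitem{sutherland} B.~Sutherland, ``Nondiffractive scattering: Scattering from kaleidoscopes,'' J. Math. Phys. {\bf 21}, 1770 (1980).
\bibitem{amar} V.~Amar, M.~Pauri, and A.~Scotti, ``Schr\"odinger equation for convex plane polygons. II,'' J. Math. Phys. {\bf 34}, 3343 (1993).
\bibitem{mccartin} B.~J.~McCartin, ``On polygonal domains with trigonometric eigenfunctions of the Laplacian under Dirichlet or Neumann boundary conditions,'' Appl. Math. Sci. {\bf 2}, 2891 (2008).
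\bibitem{rowlett} J.~Rowlett, M.~Blom, H.~Nordell, O.~Thim, and J.~Vahnberg, ``Crystallographic groups, strictly tessellating polytopes, and analytic eigenfunctions,'' Amer. Math. Monthly {\bf 128}, 387 (2021); arXiv:2012.03288.
\bibitem{fuglede} B.~Fuglede, ``Commuting self-adjoint partial differential operators and a group theoretic problem,'' J. Funct. Anal. {\bf 16}, 101 (1974).
\bibitem{br} J.~Bourgain and Z.~Rudnick, ``On the nodal sets of toral eigenfunctions,'' Invent. Math. {\bf 185}, 199 (2011); arXiv:1003.1743.
\bibitem{ax} J.~Ax, ``On Schanuel's conjectures,'' Ann. of Math. {\bf 93}, 252 (1971).
\bibitem{kahane} J.-P.~Kahane, ``Pseudo-p\'eriodicit\'e et s\'eries de Fourier lacunaires,'' Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 79}, 93 (1962).
\bibitem{jaffard} S.~Jaffard, ``Contr\^ole interne exact des vibrations d'une plaque rectangulaire,'' Port. Math. {\bf 47}, 423 (1990).
\bibitem{ritt} J.~F.~Ritt, ``A factorization theory for functions $\sum_{i=1}^n a_ie^{\alpha_ix}$,'' Trans. Amer. Math. Soc. {\bf 29}, 584 (1927).
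\bibitem{bm} E.~Bierstone and P.~D.~Milman, ``Semianalytic and subanalytic sets,'' Publ. Math. IH\'ES {\bf 67}, 5 (1988).
\bibitem{hkm} J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio, {\it Nonlinear Potential Theory of Degenerate Elliptic Equations} (Oxford University Press, 1993), Chaps.~2 and 4.
\bibitem{flw} R.~L.~Frank, A.~Laptev, and T.~Weidl, {\it Schr\"odinger Operators: Eigenvalues and Lieb--Thirring Inequalities} (Cambridge University Press, 2023), Chap.~3.
\end{thebibliography}

\end{document}
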